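\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\mS}{\mathbb S}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\sY}{\mathcal Y}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fq}{\mathfrak q}
\newcommand{\hc}{\mathrm h_c}
\newcommand{\BM}{\mathrm{B.M.}}
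\newcommand{\vir}{\mathrm{vir}}
\newcommand{\vd}{\mathrm{vd}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\setcounter{tocdepth}{1}

\title[Isotropic normal cones]{Isotropic normal cones and quadratic Donaldson--Thomas invariants of fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct quadratic and real refinements of the Donaldson--Thomas theory of Calabi--Yau fourfolds. A spin structure lifts the Oh--Thomas class to the Chow--Witt groups, and an oriented problem of virtual dimension zero has a degree in $\GW(k[t^{\pm1}])$. Over $\C$ this degree adds a $\Z/2$-valued deformation invariant to the usual count. Over $\R$, with no orientability hypothesis, the real locus carries two virtual classes, in general of different dimensions. They can be non-zero in negative virtual dimension.
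\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two kinds of virtual fundamental class are used to count sheaves. The class of Behrend--Fantechi \cite{BF} requires a two-term obstruction theory and serves for surfaces and threefolds. On a Calabi--Yau fourfold the obstruction theory has three terms, and Serre duality puts a quadratic form on the obstruction space $\Ext^2(F,F)$. Here one uses the class of Borisov--Joyce \cite{BJ}, anticipated in special cases by Cao--Leung \cite{CL}, or its algebraic counterpart in $\CH_*(Z)[1/2]$, due to Oh--Thomas \cite{OT}.

Levine \cite{L} lifted the first kind of class to motivic stable homotopy theory. This yields counts in the Grothendieck--Witt ring $\GW(k)$, whose signatures are meant to count real solutions. Our purpose is to obtain quadratic and real counts of the second kind. The method of Oh--Thomas is not suited to this. It passes to a bundle of isotropic flags, over which the obstruction space becomes hyperbolic, and so it discards the arithmetic of the form $\Ext^2(F,F)$.

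Let $k$ be a perfect field of characteristic $\ne2$. Let $Z$ be a quasi-projective $k$-scheme with an \emph{isotropic obstruction theory} of virtual dimension $\vd$ (Definition~\ref{def:IOT}). Moduli of sheaves on a Calabi--Yau fourfold have this structure, with $\vd=2\dim\Ext^1-\dim\Ext^2$. We attach to it an object $\sT\in\SH(Z)$ and a class
\[
[Z]^\vir\in\mS^\BM(Z,\sT),
\]
compatible with base change in families (Theorem~\ref{thm:VFC}). No orientation is chosen and $2$ is not inverted in the coefficients. The classes of Levine and of Oh--Thomas are both recovered from it (\S\ref{sec:Comp}). Our main results are the following.

\begin{enumerate}
\item A spin structure gives a class in the Chow--Witt group $\widetilde{\CH}_{\vd/2}(Z,\omega)$, for an explicit line bundle $\omega$. If $Z$ is projective, $\vd=0$ and $\omega$ is a square, there is a degree
\[
\Deg(Z)\in\GW(k[t^{\pm1}])\cong\GW(k)\oplus W(k),
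\]
which is unramified in families. The variable $t$ rescales the Calabi--Yau form. A reduced point $x$ contributes $\Tr_{k(x)/k}\qf{c}$ or $-\qf t\Tr_{k(x)/k}\qf{-c}$, according to its sign, where $c$ is a spinor norm (Theorem~\ref{thm:Degree}).

\item Over $\C$ we have $\Deg(Z)\in\Z\oplus\Z/2$. The first component is the Oh--Thomas invariant. The second, $\epsilon(Z)$, is a virtual parity of the number of negatively oriented points (Corollary~\ref{cor:Eps}). It can be non-zero on a connected scheme whose Oh--Thomas class vanishes.

\item Over $\R$ there are always \emph{two} virtual classes $[Z(\R)]_\pm$, in Borel--Moore homology with twisted integer coefficients. Their dimensions are $(\vd\mp\sigma)/2$, where $\sigma$ is the signature of the obstruction space. In the situation of (1), their degrees $r_\pm$ are the two signatures of $\Deg(Z)$, and
\[
r_--r_+\equiv2\epsilon(Z)\pmod4
\]
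(Theorem~\ref{thm:Real}). For points and curves on a fourfold, $\sigma=0$ (Proposition~\ref{prop:Curves}).

\item The class of a rigid object, with $t$ left variable, is non-zero exactly when its obstruction space is anisotropic (Proposition~\ref{prop:Rigid}). We exhibit a real plane on a real sextic fourfold with $\vd=-19$ and non-zero real virtual class.
\end{enumerate}

The spin structure and the square root in (1) and (2) are hypotheses, like the relative orientation in other quadratic counts. We do not prove that they exist for all moduli spaces on compact fourfolds. The classes in (3) and (4) exist unconditionally.

The intrinsic normal cone lies in the zero locus of a quadratic function $\fq$. We take for $\sT$ the ``exponential integral'' of $\fq$, restrict it to the cone, and apply Levine's fundamental class. The role of the exponential is played by the fibre of the trace map of $z\mapsto z(1-z)$. The arithmetic then comes from the action of the orthogonal group on this integral (Lemma~\ref{lem:Character}).

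Several ideas are borrowed. Exponential motives and their dimensional reduction go back to Kontsevich--Soibelman \cite{KS}; see \cite{GP} for general coefficient systems. Affine quadrics are treated as motivic spheres in \cite{ADF,Ba1}. That a fourfold virtual class should be a class in vanishing cycle cohomology is part of a conjecture of Joyce, taken up by Khan, Kinjo, Park and Safronov, and in $K$-theory by Choa--Oh \cite{CO}. Projecting an isotropic section to a definite real subbundle is the idea behind \cite{BJ,OT2} and its relative version \cite{Ka}, where it is applied to complex points. Kool--Oh--Rennemo--Thomas \cite{KORT} study the integer index of an isolated isotropic zero, and Example~\ref{ex:KORT} is based on one of theirs. An extra $\Z/2$ of the same nature as $\epsilon$ occurs in the index of a field of $2$-frames \cite{At}. We know of no earlier Grothendieck--Witt valued or real virtual classes for fourfolds.

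After fixing notation in \S\ref{sec:Back}, we review the fundamental class of the normal cone in \S\ref{sec:Fund} and introduce the exponential twist in \S\ref{sec:Exp}. The virtual class is defined in \S\ref{sec:VFC}, and its quadratic and real forms are the subject of \S\ref{sec:Spin} and \S\ref{sec:Real}. The last two sections contain comparisons, examples and the application to sheaves.

\section{Background on motivic homotopy theory}\label{sec:Back}

Schemes are quasi-projective over $k$, apart from occasional passage to an extension field. We identify a vector bundle $V$ with its total space and write $\Sigma^V$ for its suspension operator.

We use the six operations on the $\infty$-categories $\SH(-)$ \cite{Ay1}. They extend to Artin stacks, including $p_!$ for non-representable $p$ \cite{CDA,Kh}. The only stacks we need are quotients $[Y/T]$ of a $Z$-scheme by a vector bundle on $Z$. For $p:\sY\to Z$ put $\hc(\sY)=p_!1\in\SH(Z)$. The following properties will be used freely.
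\begin{enumerate}
\item The functor $p_!$ commutes with base change and satisfies the projection formula. A closed substack $\sY_0$ with complement $\mathcal U$ gives a triangle $\hc(\mathcal U)\to\hc(\sY)\to\hc(\sY_0)$, and likewise with coefficients. We call the second map \emph{restriction}.
\item For smooth $p$ we have $p_!\Sigma^{T_p}\cong p_\#$. The trace $p_\#p^*\to\mathrm{id}$ is invertible if $p$ is a torsor under a vector bundle. Hence $\hc(V)=\Sigma^{-V}1$ and $\hc([Y/T])=\Sigma^T\hc(Y)$, and likewise with coefficients.
\item Pull-back from $S$ to $S\times\A^1$ is fully faithful. So an automorphism belonging to a $\mathbb G_a$-action induces the identity.
\end{enumerate}
For $\pi:Z\to B$, $\mathcal E\in\SH(k)$ and $\mathcal A\in\SH(Z)$, set
\[
\mathcal E^\BM(Z/B,\mathcal A)=\Hom_{\SH(B)}(\pi_!\mathcal A,\mathcal E_B).
\]
We omit $B$ if it is $\Spec k$, and we write $\mS$ for the sphere spectrum.

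By Morel's theorem \cite{Mo}, the endomorphism ring of $1$ over a field $F$ is $\GW(F)$, and a linear automorphism $g$ acts on $\Sigma^{\pm V}1$ by $\qf{\det g}$. Over $\Gm=\Spec F[t^{\pm1}]$ the endomorphism ring is
\[
\GW(F[t^{\pm1}])\cong\GW(F)\oplus W(F),\qquad\alpha+\qf t\beta\mapsto(\alpha+\beta,\beta).
\]
Let $\sK=H_0(\mS)$ be the ring spectrum representing Milnor--Witt $K$-theory. For smooth $B$, the space of maps $1_B\to\sK_B$ is the discrete set $H^0(B,\mathbf{GW})$. Its elements are determined at the generic points, and
\begin{equation}\label{eq:GWB}
H^0(B\times\Gm,\mathbf{GW})=H^0(B,\mathbf{GW})\oplus H^0(B,\mathbf W).
\end{equation}
For a virtual bundle $v$ of rank $d$ we have $\sK^\BM(Z,\Sigma^v1)=\widetilde{\CH}_d(Z,\det v^{-1})$. A square root of $\det v$ gives an isomorphism $\Sigma^v\sK\cong\Sigma^{2d,d}\sK$. See \cite[\S8]{L}.

\section{The fundamental class}\label{sec:Fund}

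We recall the construction of \cite[\S4]{L}, fixing a normalization that matters for signs. Let $\pi:Z\to B$ be a morphism, and embed $Z$ with ideal $I$ in a smooth $B$-scheme $M$. The deformation space $D=\Spec\bigoplus_{n\in\Z}I^nu^{-n}$ contains the normal cone $C_{Z/M}=\{u=0\}$, with complement $M\times\Gm$. The intrinsic normal cone is $\fC=[C_{Z/M}/T_M]$, where $T_M=T_{M/B}$.

Purity identifies maps $\hc(\Gm)[1]\to1_k$ with elements of $\mS^{1,1}(\Gm)\subset K_1^{MW}(k(u))$. Let $\lambda$ be the multiple of the symbol $[-u]$ by a unit of $\GW(k)$ whose composite with the boundary map $1\to\hc(\Gm)[1]$ of $0\in\A^1$ is the identity. Since $[u][-u]=0$, we have
\begin{equation}\label{eq:lambda}
\qf u\lambda=\lambda.
\end{equation}
Define $[\fC]:\pi_!\hc(\fC)\to1_B$ as the composite
\[
\pi_!\Sigma^{T_M}\hc(C_{Z/M})\xrightarrow{\ \partial\ }\pi_{M!}\Sigma^{T_M}1\wedge\hc(\Gm)[1]\xrightarrow{\ \mathrm{trace}\wedge\lambda\ }1_B.
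\]
For \'etale $\pi$ this is the trace. For $B=\Spec k$ its image in the Chow groups is the cycle of the cone.

\begin{lemma}\label{lem:Fund}
1. The class $[\fC]$ does not depend on $M$.

2. Let $g:B'\to B$ be any morphism. Let $\fC'\subset\fC\times_BB'$ be the intrinsic normal cone of $Z\times_BB'$ over $B'$. Then $g^*[\fC]$ is restriction to $\fC'$ followed by $[\fC']$.
\end{lemma}

\begin{proof}
For (1), which is \cite[Lemma 4.2]{L}, it is enough to compare embeddings related by a smooth map $M'\to M$. The induced map $D'\to D$ is smooth, with relative tangent bundle isomorphic to the pull-back of $T_{M'/M}$. Over $u=0$ this isomorphism comes from the $T_{M'/M}$-torsor structure of $C_{Z/M'}\to C_{Z/M}$. Over $u\ne0$ it differs from the evident one by the scalar $u$. The trace of $D'\to D$ gives a map between the two localization triangles, and the resulting power of $\qf u$ is absorbed by \eqref{eq:lambda}.

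For (2), the deformation space of $Z\times_BB'\subset M\times_BB'$ is closed in $D\times_BB'$, and the two agree where $u\neq0$. Restriction is therefore a map of localization triangles that is the identity on the open parts. The claim follows by comparing boundary maps.
\end{proof}

\section{The exponential twist}\label{sec:Exp}

Let $c:\A^1\to\A^1$ be the finite map $c(z)=z(1-z)$. The coordinates trivialize both tangent bundles, so purity gives $c^!1\cong1$. The co-unit then gives $\tau:c_!1\to1$. Put
\[
\Phi=\operatorname{fib}(\tau)\in\SH(\A^1).
\]
For $p:\sY\to Z$ and a function $f:\sY\to\A^1$, define
\[
\Phi(\sY,f)=p_!f^*\Phi\in\SH(Z).
\]
Writing $Q=\{f=z(1-z)\}\subset\sY\times\A^1$, we have a triangle
\begin{equation}\label{eq:Triangle}
\Phi(\sY,f)\to\hc(Q)\to\hc(\sY).
\end{equation}

\begin{lemma}\label{lem:Phi}
1. $\Phi(\A^1,\mathrm{id})=0$ in $\SH(k)$.

2. The fibre of $\tau$ at $0$ is $(1,\qf{-1}):1\oplus1\to1$, the summands corresponding to $z=0$ and $z=1$.
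\end{lemma}

\begin{proof}
Let $p:\A^1\to\Spec k$. Up to suspension, $p_!\tau$ is a map $(pc)_!(pc)^!1\to p_!p^!1$ commuting with the co-units to $1$. Both co-units are invertible, which proves (1). For (2), $c$ is \'etale at $z=0$ and $z=1$, with derivatives $1$ and $-1$.
\end{proof}

By (2), projection to the summand $z=0$ is an isomorphism $0^*\Phi\cong1$. We use it to identify $\Phi(\sY,0)$ with $\hc(\sY)$. In particular, there is a restriction map $\Phi(\sY,f)\to\hc(\sY_0)$ for every closed $\sY_0$ on which $f$ vanishes.

A \emph{quadratic bundle} is a vector bundle $E$ with a quadratic form $q$ whose polar form $b(v,w)=q(v+w)-q(v)-q(w)$ is non-degenerate.

\begin{lemma}\label{lem:Reduction}
Let $(E,q)$ be a quadratic bundle on $Z$, and let $a:T\to E$ be a map of vector bundles with $q\circ a=0$. Let $A\subset E$ be the zero scheme of $e\mapsto b(e,a(-))\in T^\vee$. Then restriction $\Phi(E,q)\to\Phi(A,q)$ is an isomorphism. In particular, for a Lagrangian subbundle $\Lambda\subset E$, restriction is an isomorphism
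\[
\Phi(E,q)\cong\hc(\Lambda)=\Sigma^{-\Lambda}1.
\]
\end{lemma}

\begin{proof}
Let $U=E\setminus A$. We must show that $\Phi(U,q)=0$. The formula $(e,\xi)\mapsto(e+a\xi,\xi)$ defines an automorphism of $U\times_ZT$. Therefore
\[
\Sigma^{-T}\Phi(U,q)\cong\Phi\big(U\times_ZT,q(e)\big)\cong\Phi\big(U\times_ZT,q(e)+b(e,a\xi)\big).
\]
On each fibre over $U$, the last function is affine-linear and non-constant. Locally on $U$ it is thus the last coordinate of a trivialization $U\times\A^{m-1}\times\A^1$. By base change and Lemma~\ref{lem:Phi}(1), the direct image on $U$ is already zero. For the final assertion take $T=\Lambda$, so that $A=\Lambda$.
\end{proof}

Let $H_n$ be the space $\A^{2n}$ with the form $q=\sum x_iy_i$, and let $a_0:\A^n\to H_n$ be the inclusion of the $x$-coordinates. Let $F\supset k$ be a field, and work over $F[t^{\pm1}]$. Restriction along $a_0$ is an isomorphism $a_0^*:\Phi(H_n,tq)\to\hc(\A^n)$. So each $\gamma\in O(H_n)(F)$ acts on $\Phi(H_n,tq)$ by a unit $\chi(\gamma)\in\GW(F[t^{\pm1}])$, and
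\[
(\gamma a_0)^*=\chi(\gamma)\,a_0^*.
\]
Let $\sn$ be the spinor norm, which takes the value $q(v)$ on the reflection in $v$.

\begin{lemma}\label{lem:Character}
We have
\[
\chi(\gamma)=\begin{cases}\qf{\sn\gamma}&\text{if }\det\gamma=1,\\-\qf{-t\sn\gamma}&\text{if }\det\gamma=-1.\end{cases}
\]
\end{lemma}

\begin{proof}
Both sides are homomorphisms. The group $O(H_n)(F)$ is generated by its root subgroups, the diagonal torus, and the exchange of $x_1$ and $y_1$. On root subgroups both sides are trivial. An element of the torus preserves $a_0(\A^n)$ and acts on it by a matrix $g$. Both sides are then $\qf{\det g}$.

The exchange has spinor norm $-1$, so we must show that it acts by $-\qf t$. Restricting first to $\{y_2=\dots=y_n=0\}$ reduces us to $n=1$. Let $r_x,r_y:\Phi(H_1,txy)\to\hc(\A^1)$ be the restrictions to the two axes, with their coordinates. The claim is that $r_y=-\qf tr_x$. The substitution $y'=ty$ reduces it to the case $t=1$.

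Consider the surface $Q=\{xy=z(1-z)\}$ of \eqref{eq:Triangle}. Let
\[
r_{x,0},\ r_{x,1},\ r_{y,0}:\hc(Q)\to\hc(\A^1)
\]
be the restrictions along $s\mapsto(s,0,0)$, $(s,0,1)$ and $(0,s,0)$. Now $Q$ is the variety of idempotent matrices $\left(\begin{smallmatrix}z&x\\y&1-z\end{smallmatrix}\right)$, on which $\mathrm{SL}_2$ acts by conjugation. The element $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ acts by $(x,y,z)\mapsto(-y,-x,1-z)$. It is a product of elementary matrices, so it induces the identity on $\hc(Q)$. Hence $r_{y,0}=\qf{-1}r_{x,1}$.

On the other hand, Lemma~\ref{lem:Phi}(2), applied over the $x$-axis, shows that $r_{x,0}+\qf{-1}r_{x,1}$ vanishes on $\Phi(H_1,xy)$. Thus $r_y=-r_x$.
\end{proof}

\section{The virtual fundamental class}\label{sec:VFC}

An obstruction theory $\phi:\E\to\mathbb L_{Z/B}$ embeds $\fC$ as a closed substack of the abelian cone stack $\fA=h^1/h^0(\E^\vee)$ \cite{BF}. The next definition extracts what we need from \cite{OT,P}.

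\begin{definition}\label{def:IOT}
An \emph{isotropic obstruction theory} on $Z/B$ is an obstruction theory $\phi$ together with a function $\fq:\fA\to\A^1$, subject to two conditions.
\begin{enumerate}
\item There are $a:T\to(E,q)$ as in Lemma~\ref{lem:Reduction} and an isomorphism of $\E^\vee$ with the complex
\[
T\xrightarrow{\ a\ }E\xrightarrow{\ b(-,a)\ }T^\vee
\]
in cohomological degrees $0,1,2$, such that $\fq$ is the function on $\fA=[A/T]$ induced by $q$. We call such data a \emph{presentation}.
\item The function $\fq$ vanishes on $\fC$.
\end{enumerate}
The \emph{virtual dimension} is $\vd=2\rk T-\rk E$. The \emph{obstruction space} at $x\in Z$ is the quadratic space $a(T_x)^\perp/a(T_x)$. It is Witt equivalent to $E_x$.
\end{definition}

\begin{definition}
The \emph{twist} of an isotropic obstruction theory is $\sT=\Phi(\fA,\fq)\in\SH(Z)$. Its \emph{virtual fundamental class} $[Z]^\vir\in\mS^\BM(Z/B,\sT)$ is the composite
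\[
\pi_!\sT\xrightarrow{\text{ restriction }}\pi_!\hc(\fC)\xrightarrow{\ [\fC]\ }1_B.
\]
The same definition, applied to $Z\times\Gm$ over $B\times\Gm$ with the function $t\fq$, gives $\sT_t$ and $[Z]^\vir_t$.
\end{definition}

No presentation enters this definition.

\begin{theorem}\label{thm:VFC}
1. A presentation determines an isomorphism $\sT\cong\Sigma^T\Phi(E,q)$. Let $C\subset A\subset E$ be the inverse image of $\fC$. Then $[Z]^\vir$ is restriction $\Sigma^T\Phi(E,q)\to\Sigma^T\hc(C)$ followed by $[\fC]$.

2. Let $g:B'\to B$ be any morphism. Then $Z'=Z\times_BB'$ inherits an isotropic obstruction theory over $B'$. Its twist is the pull-back of $\sT$, and $[Z']^\vir=g^*[Z]^\vir$.
\end{theorem}

\begin{proof}
We have $\Phi([A/T],\fq)=\Sigma^T\Phi(A,q)$, so (1) follows from Lemma~\ref{lem:Reduction}.

For (2), the pull-back of $\E$ is an obstruction theory for $Z'/B'$ \cite[\S7]{BF}. Its cone stack is $\fA\times_BB'$, and the embedding of $\fC'$ factors through $\fC\times_BB'$. Both conditions of Definition~\ref{def:IOT} are therefore inherited. The remaining assertions follow from base change for $p_!$ and Lemma~\ref{lem:Fund}(2).
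\end{proof}

\section{Spin structures and the quadratic degree}\label{sec:Spin}

Let $G=\mathrm{GSpin}(H_n)$, a connected central extension of $\mathrm{SO}(H_n)$ by $\Gm$. Let $\nu:G\to\Gm$ be the character that lifts the spinor norm.

\begin{definition}
A \emph{spin structure} on an isotropic obstruction theory consists of a presentation with $\rk E=2n\ge4$, a Nisnevich-locally trivial $G$-torsor $P$ on $Z$, and an isometry $E\cong P\times^GH_n$. Let $N$ be the line bundle associated to $P$ and $\nu$, and put
\[
\omega=\det T^\vee\otimes N.
\]
An \emph{orientation} is a spin structure together with a square root of $\omega$.
\end{definition}

\begin{remark}\label{rem:Spin}
The bound on the rank can be arranged by adding acyclic summands $\sO\to H_1\to\sO$. A spin structure forces all obstruction spaces to be hyperbolic. Conversely, suppose that they are hyperbolic and that $E$ is a special orthogonal bundle, as in \cite{OT}. Its frame bundle is smooth over $Z$ and has a point over every residue field, so it is Nisnevich-locally trivial. The only remaining obstruction to a spin structure lies in $H^2_{\mathrm{Nis}}(Z,\Gm)$. This group vanishes if $Z$ is smooth or has dimension at most one.
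\end{remark}

\begin{theorem}\label{thm:Degree}
Let $Z/B$ have an isotropic obstruction theory with a spin structure. Put $v=T-N-\sO^{n-1}$, a virtual bundle of rank $\vd/2$.

1. There is an isomorphism $\theta:\sT_t\wedge\sK\cong\Sigma^v\sK$ on $Z\times\Gm$, compatible with base change. For $B=\Spec k$ and $t=1$, it turns $[Z]^\vir$ into a class in $\widetilde{\CH}_{\vd/2}(Z,\omega)$.

2. Suppose that $B$ is smooth, $Z$ is projective over $B$, $\vd=0$, and an orientation is given. Then $[Z]^\vir_t$ has a degree
\[
\Deg(Z/B)\in H^0(B,\mathbf{GW})\oplus H^0(B,\mathbf W).
\]
Its value at a closed point $y\in B$ is $\Deg(Z_y)\in\GW(k(y)[t^{\pm1}])$.

3. If moreover $B=\Spec k$ and $Z$ is finite and reduced, then
\[
\Deg(Z)=\sum_{\det\gamma_x=1}\Tr_{k(x)/k}\qf{\sn\gamma_x}\;-\;\qf t\sum_{\det\gamma_x=-1}\Tr_{k(x)/k}\qf{-\sn\gamma_x}.
\]
Here $\gamma_x\in O(H_n)(k(x))$ satisfies $a_x=\gamma_xa_0$, for a trivialization of $P_x$ and a basis of $T_x$ that together induce the given orientation of $v_x$.
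\end{theorem}

\begin{proof}
(1) Consider the object
\[
\sS=\Sigma^{\nu\oplus\sO^{n-1}}\Phi(H_n,tq)\in\SH(\Gm).
\]
It is identified with $1$ by $a_0^*$. Since it is built from representations of $G$, it extends to a cartesian object $\sS_\bullet$ over the simplicial scheme $G^\bullet\times\Gm$, where $G^\bullet$ is the nerve of $G$.

The space of maps $\sS_\bullet\to\sK$ is the totalization of the discrete sets $H^0(G^m\times\Gm,\mathbf{GW})$, so it is an equalizer. The unit map $\sS\cong1\to\sK$ therefore extends, uniquely, provided that $G$ acts on $\sS$ through the element $1\in H^0(G\times\Gm,\mathbf{GW})$. This may be checked at the generic point $\gamma$ of $G$. There, by Lemma~\ref{lem:Character}, the action is by $\qf{\nu(\gamma)}\qf{\sn\gamma}=1$.

The \v Cech nerve of $P\to Z$ maps to $G^\bullet$. Since $P$ has sections Nisnevich-locally, $\SH$ satisfies descent along $P\to Z$. The pull-back of $\sS_\bullet$ descends to
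\[
\Sigma^{N\oplus\sO^{n-1}}\Phi(E,tq)=\Sigma^{-v}\sT_t.
\]
We obtain a map $\Sigma^{-v}\sT_t\to\sK$ which is locally the unit map. Its $\sK$-linear extension is thus an isomorphism, and this defines $\theta$. Being pulled back from $G^\bullet\times\Gm$, it commutes with base change. The virtual class now gives
\begin{equation}\label{eq:CWclass}
\pi_!\Sigma^v1\to\pi_!\Sigma^v\sK\xrightarrow{\ \theta^{-1}\ }\pi_!\sT_t\wedge\sK\xrightarrow{\ [Z]^\vir_t\ }\sK.
\end{equation}
Since $\det v^{-1}=\omega$, this proves (1).

(2) The orientation gives $\Sigma^v\sK\cong\sK$. So \eqref{eq:CWclass} gives a map $\pi_!1\to\sK$ over $B\times\Gm$. Its composite with $1\to\pi_*1=\pi_!1$ is an element of \eqref{eq:GWB}, which we call $\Deg(Z/B)$. It commutes with base change by (1) and Theorem~\ref{thm:VFC}(2).

(3) The scheme $Z$ is \'etale over $k$, so each $a_x$ is injective. As $\vd=0$, its image is a Lagrangian, and $\gamma_x$ exists by Witt's theorem. We have $\fA=\fC=Z$, and $[\fC]$ is the trace. By Theorem~\ref{thm:VFC}(1), the virtual class at $x$ is $a_x^*$ followed by the trace. In the chosen trivializations $\theta$ is $a_0^*$. Thus $x$ contributes the transfer of $a_x^*(a_0^*)^{-1}=\chi(\gamma_x)$. The transfer along $k(x)/k$ is $\qf t$-linear and is given on $\GW$ by the trace form \cite[\S5]{Ho}. Lemma~\ref{lem:Character} completes the proof.
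\end{proof}

Write $\Deg(Z)=\alpha+\qf t\beta$. The rank $\rk\alpha+\rk\beta$ and the parity
\[
\epsilon(Z)=\rk\beta\bmod2
\]
are well defined, and they are unchanged by extension of $k$.

\begin{corollary}\label{cor:Eps}
In a family as in Theorem~\ref{thm:Degree}(2), with $B$ connected, $\rk\Deg(Z_y)$ and $\epsilon(Z_y)$ are constant. If a geometric fibre consists of $p_+$ reduced points with $\det\gamma_x=1$ and $p_-$ reduced points with $\det\gamma_x=-1$, then
\[
\rk\Deg=p_+-p_-,\qquad\epsilon\equiv p_-\pmod2.
\]
\end{corollary}

\begin{proof}
The ranks of sections of $\mathbf{GW}$ and $\mathbf W$ are locally constant. Now apply parts (2) and (3) of the theorem.
\end{proof}

\section{Real virtual classes}\label{sec:Real}

Let $k=\R$. We use the realization functors $\SH(Y)\to D(Y(\R),\Z)$. They are monoidal and commute with $f^*$ and $f_\#$, hence with $f_!$; see \cite{Ay2,Ba2}.

Let $\sigma$ be the signature of the obstruction space. It is locally constant on $Z(\R)$, being the signature of $E$. Choose an orthogonal decomposition $E=E_+\oplus E_-$ over $Z(\R)$ into a positive and a negative definite subbundle. Let $o_\pm$ be the orientation sheaf of $T\oplus E_\pm$, and put
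\[
d_\pm=\rk T-\rk E_\pm=\tfrac12(\vd\mp\sigma).
\]

A \emph{Kuranishi model} is the zero scheme $Z$ of a section $s$ of a quadratic bundle $E$ on a smooth scheme $M$, with $q(s)=0$. It has the presentation $ds:T_M|_Z\to E|_Z$. The section $s/u$ extends over the deformation space $D$ and satisfies $q(s/u)=0$. Over $u=0$ it is the embedding $C_{Z/M}\subset E$, so this obstruction theory is isotropic.

\begin{theorem}\label{thm:Real}
Let $Z$ have an isotropic obstruction theory over $\R$.

1. At $t=\mp1$, the realization of $\sT_t$ is $o_\pm[d_\pm]$. The virtual class therefore gives classes
\[
[Z(\R)]_\pm\in H^\BM_{d_\pm}(Z(\R),o_\pm).
\]
They do not depend on the presentation, and they are compatible with base change in families.

2. For a Kuranishi model, $[Z(\R)]_\pm$ is the Euler class of $E_\pm$ on $M(\R)$, localized by the component $s_\pm$ of $s$.

3. Suppose that $Z$ is projective and oriented, with $\vd=0$. Then $d_\pm=0$ and $o_\pm$ is trivialized. The degree $r_\pm$ of $[Z(\R)]_\pm$ is the signature of $\Deg(Z)$ at $t=\mp1$. Consequently
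\[
r_\pm\equiv\rk\Deg(Z)\pmod2,\qquad r_--r_+\equiv2\epsilon(Z)\pmod4.
\]
\end{theorem}

In particular, $\epsilon(Z)\ne0$ forces $Z(\R)\ne\emptyset$. If $Z$ is finite and reduced, it has at least $\max(|r_+|,|r_-|)$ real points.

\begin{proof}
Replacing $q$ by $-q$ exchanges $E_+$ and $E_-$, so we may take $t=1$.

(1) On real points, $c$ has image $(-\infty,1/4]$. Over $(-\infty,1/4)$ it has two sheets of opposite orientation, and $\tau$ is the difference map. At the other points the stalk of $\tau$ is zero. So the realization $\Phi_\R$ sits in a triangle
\[
\Z_{(-\infty,1/4]}\to\Phi_\R\to\Z_{[1/4,\infty)}[-1].
\]
At $0$, the first map is compatible with our identification $0^*\Phi\cong1$.

Scaling identifies $\{q\ge1/4\}\subset E(\R)$ with $\{q=1/4\}\times[1,\infty)$. Its compactly supported direct image on $Z(\R)$ is therefore zero. Hence $\Phi(E,q)$ realizes to the compactly supported direct image of
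\[
\{q\le1/4\}=\{(v_+,v_-):|v_+|^2\le1/4+|v_-|^2\}.
\]
The projection of this set to $E_-$ is proper, and its fibres are closed balls. So $\Phi(E,q)$ realizes to the orientation sheaf of $E_-$, shifted by $[-\rk E_-]$. Theorem~\ref{thm:VFC} now gives (1).

The argument also gives a formula. The class $[Z(\R)]_-$ is the cap product of the realization of $[\fC]$ on $C(\R)$ with the pull-back of the Thom class of $E_-$. This pull-back is supported on $Z(\R)$, because an isotropic vector with $v_-=0$ is zero.

(2) The symbol $[-u]$ realizes to the function that is $1$ for $u>0$ and $0$ for $u<0$. So $[\fC]$ realizes to the boundary at $u=0$ of the fundamental class of $M(\R)\times(0,\infty)\subset D(\R)$. The section $s_-/u$ on $D(\R)$ has zero locus $Z(\R)\times\R$. Cap product with the Thom class pulled back by this section commutes with taking the boundary. For $u>0$, the section is homotopic to $s_-$ through sections with the same zero locus. We thus obtain the boundary of $e(E_-,s_-)\times[(0,\infty)]$, which is $e(E_-,s_-)$.

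(3) A spin structure forces $\sigma=0$, so $d_\pm=0$. The realization of $\sK$ is a connective ring with $H_0=\Z$, and the resulting map $\GW(\R)\to\Z$ is the signature \cite{Ba2}. Hence $\theta$ and the orientation realize to a trivialization of $o_\pm$, and the degree realizes to $r_\pm$. If $\Deg(Z)=\alpha+\qf t\beta$, then $r_\pm=\sgn\alpha\mp\sgn\beta$. The congruences follow, as rank and signature have the same parity.
\end{proof}

\section{Comparisons and examples}\label{sec:Comp}

\subsection{Perfect obstruction theories}
Let $\mathbb F\to\mathbb L_{Z/B}$ be a perfect obstruction theory, with $\mathbb F^\vee=[T\to F]$. Then $\E=\mathbb F\oplus\mathbb F^\vee[2]$ is an isotropic obstruction theory with $E=F\oplus F^\vee$, and $\fC\subset[F/T]\subset\fA$. By Lemma~\ref{lem:Reduction}, restriction is an isomorphism
\[
\sT\cong\hc([F/T])=\Sigma^{T-F}1.
\]
So $[Z]^\vir$ is restriction from $[F/T]$ to $\fC$, followed by $[\fC]$. Written out on a Jouanolou cover, this is the definition of the virtual class in \cite[\S\S5, 7]{L}, with the normalization of \S\ref{sec:Fund}. In this case the class does not depend on $t$.

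\subsection{The Oh--Thomas class}
Let $k=\C$ and $B=\Spec\C$. Suppose that $E$ is special orthogonal, of rank $2n\ge4$. Let $p:Y\to Z$ be the bundle of positive Lagrangians in $E$, with universal subbundle $\Lambda$. Then $p^*\sT\cong\Sigma^{T-\Lambda}1$, so the smooth pull-back of $[Z]^\vir$ has an image in $\CH_*(Y)$.

\begin{proposition}\label{prop:OT}
After inverting $2$, this image is $p^*[Z]^\vir_{OT}$. It determines $[Z]^\vir_{OT}$. For a spin structure, the class of Theorem~\ref{thm:Degree}(1) maps to $[Z]^\vir_{OT}$ in $\CH_{\vd/2}(Z)[1/2]$.
\end{proposition}

\begin{proof}
Let $K=\{q=0\}\subset E$. We use the following facts from \cite[\S\S3, 4]{OT} and \cite{KP}. The class $[Z]^\vir_{OT}$ is obtained by applying to $[C]$ an operation
\[
\sqrt{0^!}:\CH_*(K)\to\CH_{*-n}(Z)[1/2].
\]
This operation commutes with flat pull-back and proper push-forward in the base. On a positive Lagrangian subbundle it is intersection with the zero section. Moreover, $p^*$ is injective after inverting $2$ \cite{EG}.

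Over $Y$, the map $\hc(\Lambda)\cong\Phi(E,q)\to\hc(K)$ induces a second operation $\CH_*(K_Y)\to\CH_{*-n}(Y)$. It also commutes with proper push-forward in the base, and it is intersection with the zero section on $\Lambda$. By Theorem~\ref{thm:VFC}(1), it sends $p^*[C]$ to the image in question.

The complement $K_Y\setminus\Lambda$ is an affine space bundle over $\Lambda^\vee\setminus0$. So $\CH_*(K_Y)$ is generated by the classes $[\Lambda|_V]$ and $[K|_V]$, for subvarieties $V\subset Y$. Both operations send $[\Lambda|_V]$ to $[V]$. Both send $[K|_V]$ into the image of $\CH_{\dim V+n-1}(V)=0$. Hence they agree.

Given a spin structure, $p^*\theta$ and restriction to $\Lambda$ differ, in motivic cohomology, by a locally constant function on $Y$. This function is $1$, because $\rk\chi(\gamma)=1$ when $\det\gamma=1$. The last assertion now follows from the injectivity of $p^*$.
\end{proof}

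Thus $\rk\Deg(Z)$ is the Oh--Thomas invariant.

\subsection{Examples}

\begin{ex}\label{ex:KORT}
Over $B=\Spec k[y]$, take $M=\A^2_B$ with coordinates $v_1,v_2$, and $E=H_2$ with its standard orientation. In the coordinates $(x_1,x_2,y_1,y_2)$, let
\[
s=\big(v_1(v_1-y),\ v_2(v_1-y),\ v_2^2,\ -v_1v_2\big).
\]
Then $q(s)=0$, and the zero scheme $Z$ is finite over $B$.

The fibre over $y=1$ consists of the reduced points $(0,0)$ and $(1,0)$. At the first, $ds=-a_0$, which contributes $\qf1$. At the second, $ds(\xi_1,\xi_2)=(\xi_1,0,0,-\xi_2)$, which contributes $-\qf{-t}$. Sections of $\mathbf{GW}$ and $\mathbf W$ on $\A^1$ are constant. So the fibre $Z_0=\Spec k[v_1,v_2]/(v_1,v_2)^2$ has
\[
\Deg(Z_0)=1-\qf{-t}.
\]
Its Oh--Thomas class is zero, as observed in \cite{KORT}, but $\epsilon(Z_0)=1$. Hence no oriented projective family over a connected smooth base joins $Z_0$ to the empty scheme.

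Over $\R$ we get $r_-=2$ and $r_+=0$. These are indeed the degrees of $s_-=(v_1^2-v_2^2,2v_1v_2)$ and $s_+=(v_1^2+v_2^2,0)$.
\end{ex}

\begin{proposition}\label{prop:Rigid}
Let $Z=\Spec k$, with obstruction space $(V,q)\ne0$, so that $\vd=-\dim V$. Then $[Z]^\vir_t\ne0$ if and only if $q$ is anisotropic.
\end{proposition}

\begin{proof}
The class is the restriction $\Phi(V,tq)\to\hc(0)=1$. If $V$ contains an isotropic line, this factors through the restriction $\hc(\A^1)\to\hc(0)$. That map is the Euler class of a trivial line bundle, so it is zero.

Suppose that $q$ is anisotropic and that the class vanishes. Pass to $k(t)$ and let $Q=\{tq(v)=z(1-z)\}$. By \eqref{eq:Triangle}, the class of the point $(0,0)$ in $\CH_0(Q)$ comes from $\CH_0(V)=0$. The hyperplane section at infinity of the projective closure of $Q$ is the quadric $tq(v)+z^2=0$. This quadric is anisotropic, since the two terms have $t$-adic valuations of opposite parity. By Springer's theorem, all its closed points have even degree. So the degree modulo $2$ is well defined on $\CH_0(Q)$, and a rational point has non-zero class. This is a contradiction.
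\end{proof}

\section{Sheaves on Calabi--Yau fourfolds}

Let $k$ have characteristic zero. Let $X$ be a smooth, projective, geometrically connected fourfold with a trivialization of $K_X$. Let $Z$ be a fine moduli scheme of stable sheaves, of stable pairs, or of subschemes of dimension at most one. Its obstruction spaces are the groups $\Ext^2(F,F)$ with the Serre duality form. For pairs and ideal sheaves one takes the trace-free parts.

Over $\C$, presentations exist and $\fC$ is isotropic by \cite[\S4]{OT}, and $\fq$ is independent of the presentation by \cite[\S1]{P}. The construction of a presentation uses only quasi-projectivity and division by $2$, so it works over $k$. The other two statements may be checked after descending to a finitely generated field and embedding it in $\C$. Thus $Z$ has an isotropic obstruction theory over $k$, and the preceding sections apply. For the isotropy condition in families of fourfolds, see \cite{BKP}.

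\begin{proposition}\label{prop:Curves}
Suppose that $Z$ parametrizes sheaves or subschemes of dimension at most one, or stable pairs. Then all its obstruction spaces are hyperbolic. Hence $\sT$ is Nisnevich-locally the sphere $\Sigma^{\vd,\vd/2}1$. For $k=\R$, both classes $[Z(\R)]_\pm$ have dimension $\vd/2$.
\end{proposition}

\begin{proof}
Extend scalars to the residue field $\kappa$ of a point of $Z$. For a perfect complex $F$ on $X$, let $w(F)\in W(\kappa)$ be the class of $\Ext^2(F,F)$. This is additive for direct sums, since the two cross terms form a hyperbolic space. The middle term of a distinguished triangle deforms over $\A^1$ to the sum of the outer terms, by scaling the connecting map. Homotopy invariance of Witt groups therefore makes $w$ a homomorphism $K_0(X)\to W(\kappa)$.

For a closed point $x$ we have $\Ext^2(\sO_x,\sO_x)=\Lambda^2T_xX$. This contains the Lagrangian $\xi\wedge T_xX$ for any $\xi\ne0$. For a smooth curve $\Gamma\subset X$ with normal bundle $\mathcal N$, there is an exact sequence
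\[
0\to H^1(\mathcal N)\to\Ext^2(\sO_\Gamma,\sO_\Gamma)\to H^0(\Lambda^2\mathcal N)\to0.
\]
The subspace $H^1(\mathcal N)$ is isotropic, because $H^2$ vanishes on $\Gamma$. It has half the dimension, because $\Lambda^2\mathcal N=\mathcal N^\vee\otimes K_\Gamma$. So $w(\sO_x)=w(\sO_\Gamma)=0$.

Smooth curves generate $\CH_1(X)$ \cite{Hi,KV}. Hence $w$ vanishes on all sheaves of dimension at most one. For an ideal sheaf or a stable pair $I$, the trace-free part has Witt class $w(I)-w(\sO_X)=0$.

As in Remark~\ref{rem:Spin}, it follows that $E$ is Nisnevich-locally hyperbolic. Now apply Lemma~\ref{lem:Reduction} and Theorem~\ref{thm:Real}.
\end{proof}

For surfaces the obstruction space may instead be definite.

\begin{ex}
Let $\Pi\subset\mathbb P^5_\R$ be the plane $z_1=z_2=z_3=0$, with coordinates $x,y,w$. Following a construction of Khovanskii \cite{Kho}, put
\[
f_1=\prod_{i=0}^4(x-iw),\quad f_2=\prod_{j=0}^4(y-jw),\quad f_3=\prod_{l=2}^6\big(2x+2y-(2l+1)w\big).
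\]
These quintics have no common zero on $\Pi$. By Bertini's theorem, a general real sextic congruent to $\sum z_if_i$ modulo $(z_1,z_2,z_3)^2$ defines a smooth Calabi--Yau fourfold $X\supset\Pi$.

The normal bundle $\mathcal N$ of $\Pi$ is the kernel of $(f_i):\sO(1)^3\to\sO(6)$. Let $R=\R[x,y,w]/(f_1,f_2,f_3)$. Then $H^0(\mathcal N)=0$, $H^1(\mathcal N(m))=R_{6+m}$ and $\Lambda^2\mathcal N=\sO(-3)$. The local-to-global spectral sequence gives
\[
\Ext^1(\sO_\Pi,\sO_\Pi)=0,\qquad\Ext^2(\sO_\Pi,\sO_\Pi)=H^1(\mathcal N)=R_6.
\]
As $\dim R_6=28-9=19$, the sheaf $\sO_\Pi$ is an isolated reduced point $Z$ of its moduli space, with $\vd=-19$.

The cup product on $\bigoplus_mH^1(\mathcal N(m))$ is bilinear over $\R[x,y,w]$. So the Serre duality form is a non-zero multiple of the product $R_6\times R_6\to R_{12}\cong\R$. The other graded pieces of $R$ pair off hyperbolically. By the Eisenbud--Levine--Khimshiashvili formula \cite{EL}, $|\sigma|$ is thus the absolute value of the degree of $(f_1,f_2,f_3):\R^3\to\R^3$. Counting preimages of $(0,0,1)$, and grouping them by $i+j$, we find that this degree is
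\[
\sum_{0\le i,j\le4}(-1)^{i+j}\sgn f_3(i,j,1)=-1+2-3-4-5-4-3-2+1=-19.
\]
So the obstruction space is definite. One of $E_\pm$ is zero, and the corresponding class $[Z(\R)]_\pm$ is the class of the point. The complex virtual classes of $Z$ vanish for reasons of dimension.
\end{ex}

\end{document}
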